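\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\demph}{\textbf}
\newcommand{\sub}{\subseteq}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator{\cconv}{\overline{conv}}
\DeclareMathOperator{\core}{core}

\title[Magnitude homology equivalence and cores]
{Magnitude homology equivalence and cores:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Do\~na Mateo and Leinster proved that two nonempty closed Euclidean sets are
magnitude homology equivalent exactly when their cores are isometric. We give a
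short, self-contained proof of their theorem, with all five of its equivalent
conditions. A nearest-point argument replaces their Carath\'eodory theorem for
closed sets, and one identity in an exterior algebra replaces the structure
theorem of Kaneta and Yoshinaga. No extension of isometries is needed.
\end{abstract}

\maketitle

\section{Introduction}

Magnitude homology assigns to a metric space $X$ a sequence of abelian groups
$H_n(X)$, each graded by length. It was defined for graphs by Hepworth and
Willerton~\cite{HW}, and for metric spaces and other enriched categories by
Leinster and Shulman~\cite{LS}. It is sensitive to gaps: $H_1(X)$ records the
pairs of distinct points of $X$ that have nothing between them.

How much of a closed subset of $\R^N$ does this theory see? Do\~na Mateo and
Leinster~\cite{DL} gave a precise answer. They call two spaces \emph{magnitude
homology equivalent} if there are short maps in both directions that become
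mutually inverse on $H_n$ for every $n\geq 1$. The endpoints of the gaps in $X$
form its \emph{inner boundary}, and the part of $X$ lying in the closed convex
hull of these endpoints is its \emph{core}. Their main theorem (Theorem~9.1
of~\cite{DL}) says that nonempty closed Euclidean sets are magnitude homology
equivalent if and only if their cores are isometric, and adds three further
equivalent conditions. Our purpose is to prove this theorem more simply.

The proof in~\cite{DL}, which is the only one we know of, has three substantial
ingredients. We do without each of them.

The first is a strengthening of Carath\'eodory's theorem for closed sets, proved
by induction on dimension and minimisation of volume. It leads to a formula for
the convex hull of $X$, and from there to a retraction of $X$ onto its core. We
get the retraction directly from the following observation: if $w$ lies in the
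closed convex hull of $X$ but not in $X$, then any point of $X$ nearest to $w$
is on the inner boundary.

The second is the theorem that an isometry between Euclidean sets extends to
their affine hulls. It is used to pass from inner boundaries to cores. We make
that passage in one line, by reusing the retraction.

The third is Kaneta and Yoshinaga's computation of the magnitude homology of
geodetic spaces without 4-cuts (Theorem~5.2 of~\cite{KY}), which goes through
frames, order complexes and the K\"unneth formula. We sort chains by the
polygonal path that they trace, and write each chain as the exterior product of
the times at which the path visits its entries. The boundary map is then a
contraction, and what we need follows from the Leibniz rule.

Several ideas below come from earlier work. Sorting chains by path is the
Euclidean form of the decomposition by frames, found independently by Kaneta and
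Yoshinaga~\cite{KY} and Jubin~\cite{J}. Homotopies that insert a point into a
chain appear in~\cite{J} and in Theorem~7.4 of~\cite{DL}, and time parameters
were attached to chains by Tajima and Yoshinaga~\cite{TY}. The short arguments
for Lemmas~\ref{lem:transfer} and~\ref{lem:fix} are adapted from Lemmas~4.6
and~5.6 of~\cite{DL}, and the alternating chain in
Proposition~\ref{prop:identity} plays the same role in their Proposition~7.9.
Lemma~\ref{lem:nearest} is a variation on the classical obtuse-angle argument
for nearest points. None of these sources is assumed. Beyond the definition of
magnitude homology and basic exterior algebra, we quote only the textbook fact
that projection onto a closed convex set is short.

Sections~\ref{sec:ib} and~\ref{sec:core} contain the geometry, and
Section~\ref{sec:mh} the homology. The main theorem is stated and proved in
Section~\ref{sec:main}, where we also note that the proof works in any real
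Hilbert space. References to~\cite{DL} follow the numbering of the arXiv
version.

\section{Inner boundaries}
\label{sec:ib}

By a \demph{map} of metric spaces we always mean a short, or $1$-Lipschitz,
function. A map \demph{fixes} a set if it fixes every point of that set. A point
$y$ is \demph{between} $x$ and $z$ if $d(x,y)+d(y,z)=d(x,z)$, and
\demph{strictly} so if in addition $y\notin\{x,z\}$. In $\R^N$, the points
between $x$ and $z$ form the line segment $[x,z]$. We write $\cconv$ for closed
convex hull in $\R^N$, with $\cconv(\emptyset)=\emptyset$.

\begin{definition}
Distinct points $x,x'$ of a metric space $X$ are \demph{adjacent} if no point of
$X$ is strictly between them. The \demph{inner boundary} $\rho X$ consists of
the points that belong to at least one adjacent pair.
\end{definition}

Our first lemma is a way of finding points of the inner boundary.

\begin{lemma}
\label{lem:nearest}
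Let $X\sub\R^N$ be closed, let $w\in\cconv(X)\setminus X$, and let $z$ be a
point of $X$ nearest to $w$. Then $z\in\rho X$.
\end{lemma}

\begin{proof}
The closed half-space $\{v:\langle v-z,w-z\rangle\leq 0\}$ does not contain $w$,
so it cannot contain $X$. Choose $y\in X$ with $\langle y-z,w-z\rangle>0$. For
all small $t>0$, the point $z+t(y-z)$ is closer to $w$ than $z$ is, and so lies
outside $X$. Hence the nonempty set $X\cap(z,y]$ is compact, and its closest
point to $z$ is adjacent to $z$.
\end{proof}

The second is a way of transporting them.

\begin{lemma}
\label{lem:transfer}
Let $f\colon X\to Y$ and $g\colon Y\to X$ be maps of metric spaces such that
$gf$ fixes $\rho X$. Then $f(\rho X)\sub\rho Y$.
\end{lemma}

\begin{proof}
Let $x,x'\in X$ be adjacent. Both are fixed by $gf$, so
$d(f(x),f(x'))=d(x,x')>0$. Suppose that $y\in Y$ is strictly between $f(x)$ and
$f(x')$. Since $g$ is short,
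\[
d(x,g(y))\leq d(f(x),y),\qquad d(g(y),x')\leq d(y,f(x')).
\]
The right-hand sides are positive with sum $d(x,x')$, so the triangle inequality
forces equality in both. Then $g(y)$ is strictly between $x$ and $x'$, which is
impossible. Thus $f(x)$ and $f(x')$ are adjacent.
\end{proof}

\section{Cores}
\label{sec:core}

\begin{definition}
For $X\sub\R^N$, the \demph{core} of $X$ is
$\core(X)=X\cap\cconv(\rho X)$.
\end{definition}

The core contains the inner boundary, and is empty just when the inner boundary
is.

\begin{example}
The set $(-\infty,0]\cup[1,2]\cup[3,\infty)$ has inner boundary $\{0,1,2,3\}$
and core $\{0\}\cup[1,2]\cup\{3\}$.
\end{example}

We need two facts about the core: it cannot be moved without moving the inner
boundary, and when nonempty it is a retract.

\begin{lemma}
\label{lem:fix}
Let $X\sub\R^N$. A map $e\colon X\to X$ that fixes $\rho X$ also fixes
$\core(X)$.
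\end{lemma}

\begin{proof}
Let $x\in\core(X)$. The set $\{v\in\R^N:|e(x)-v|\leq|x-v|\}$ is a closed
half-space or all of $\R^N$. It contains $\rho X$, because $e$ is short and
fixes $\rho X$. It therefore contains $x$, which means that $e(x)=x$.
\end{proof}

Recall that if $K\sub\R^N$ is nonempty, closed and convex, then each point of
$\R^N$ has a unique nearest point in $K$, and the resulting \demph{projection}
$\R^N\to K$ is short (Theorem~1.2.1 of~\cite{S}). The next statement is
Proposition~5.8 of~\cite{DL}, with a new proof.

\begin{proposition}
\label{prop:retract}
Let $X\sub\R^N$ be closed, with $\rho X\neq\emptyset$. Then projection onto
$K=\cconv(\rho X)$ restricts to a map $\pi_X\colon X\to\core(X)$ that fixes
$\core(X)$.
\end{proposition}

\begin{proof}
Let $x\in X$, with projection $p\in K$. All that has to be shown is that
$p\in X$, so suppose not. Let $x'$ be the point of $X\cap[x,p]$ closest to $p$,
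and put $w=\frac23x'+\frac13p$. Then $w\notin X$ by the choice of $x'$, while
$w\in\cconv(X)$ because $x',p\in\cconv(X)$.

Choose a point $z$ of $X$ nearest to $w$. Lemma~\ref{lem:nearest} gives
$z\in\rho X\sub K$. But $|w-z|\leq|w-x'|<|w-p|$, so
\begin{equation}
\label{eq:closer}
|x-z|\leq|x-w|+|w-z|<|x-w|+|w-p|=|x-p|.
\end{equation}
This contradicts the definition of $p$.
\end{proof}

\section{Magnitude homology of Euclidean sets}
\label{sec:mh}

We begin with the definition, which is that of~\cite{LS}.

\begin{definition}
Let $X$ be a metric space. A \demph{proper chain} of degree $n\geq0$ is a tuple
$(x_0,\ldots,x_n)$ of points of $X$ in which consecutive entries are distinct.
Its \demph{length} is $\sum_{i=1}^n d(x_{i-1},x_i)$. Let $C_{n,\ell}(X)$ be the
free abelian group on the proper chains of degree $n$ and length $\ell$, and put
\[
\partial(x_0,\ldots,x_n)=\sum(-1)^i(x_0,\ldots,\widehat{x_i},\ldots,x_n),
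\]
the sum being over those $i$ with $0<i<n$ for which $x_i$ is between $x_{i-1}$
and $x_{i+1}$. The \demph{magnitude homology} $H_{n,\ell}(X)$ is the $n$th
homology group of the complex $C_{*,\ell}(X)$, and
$H_n(X)=\bigoplus_{\ell\geq0}H_{n,\ell}(X)$.
\end{definition}

A map $f\colon X\to Y$ acts on a proper chain entry by entry if this preserves
the length, and sends the chain to $0$ otherwise. This defines a chain map
$f_\#$ and a homomorphism $f_*\colon H_n(X)\to H_n(Y)$, functorially in $f$.

The next result is the only part of Kaneta and Yoshinaga's theorem that we
require.

\begin{proposition}
\label{prop:generators}
Let $X\sub\R^N$ and $n\geq1$. Then $H_n(X)$ is generated by the classes of
cycles $(x_0,\ldots,x_n)$ whose entries all lie in $\rho X$.
\end{proposition}

\begin{proof}
Since $C_{n,0}(X)=0$, we may fix a length $\ell>0$. A proper chain
$(x_0,\ldots,x_m)$ of length $\ell$ has a \demph{path}
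$\gamma\colon[0,\ell]\to\R^N$, which runs at unit speed along the segments
$[x_0,x_1],\ldots,[x_{m-1},x_m]$ in turn. It reaches the $i$th entry at the
\demph{time} $t_i=\sum_{j=1}^i|x_j-x_{j-1}|$.

Fix one such path $\gamma$. Let $V$ consist of $0$, $\ell$ and the times at
which $\gamma$ changes direction, and put $S=\gamma^{-1}(X)\setminus V$. The
times of any proper chain with path $\gamma$ lie in $V\cup S$ and include all of
$V$. Conversely, let $t_0<\cdots<t_m$ be elements of $V\cup S$ that include all
of $V$. Then $\gamma$ is straight on each interval $[t_{i-1},t_i]$, so
$(\gamma(t_0),\ldots,\gamma(t_m))$ is a proper chain with path $\gamma$ and
times $t_i$.

We may therefore identify this chain with the monomial
$t_0\wedge\cdots\wedge t_m$ in the exterior algebra over $\mathbb{Z}$ that has
one generator for each element of $V\cup S$. The group $C(\gamma)$ spanned by
the proper chains with path $\gamma$ becomes the span of the monomials
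containing every element of $V$. An inner entry of a chain is between its two
neighbours exactly when the path does not change direction there, so
\begin{equation}
\label{eq:boundary}
\partial(t_0\wedge\cdots\wedge t_m)
=\sum_{i\,:\,t_i\in S}(-1)^i\,
t_0\wedge\cdots\wedge\widehat{t_i}\wedge\cdots\wedge t_m.
\end{equation}
In particular, $C(\gamma)$ is a subcomplex, and
$C_{*,\ell}(X)=\bigoplus_\gamma C(\gamma)$. There are two kinds of summand.

Suppose that $S$ has an element $s$. Multiplication by $s$ sends $C(\gamma)$ to
itself. By~\eqref{eq:boundary}, $\partial$ is contraction with the linear form
taking the value $1$ on $S$ and $0$ on $V$. The Leibniz rule for contractions
gives
\[
\partial(s\wedge c)=c-s\wedge\partial c
\]
for all $c\in C(\gamma)$. Hence every cycle in $C(\gamma)$ is a boundary.

Suppose instead that $S=\emptyset$. Then $C(\gamma)$ is spanned by a single
proper chain, which is a cycle and has at least two entries. Consecutive entries
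are adjacent, since a point of $X$ strictly between them would supply an element
of $S$. So all the entries lie in $\rho X$.
\end{proof}

\begin{proposition}
\label{prop:identity}
Let $X\sub\R^N$, let $e\colon X\to X$ be a map, and let $n\geq1$. Then $e_*$ is
the identity on $H_n(X)$ if and only if $e$ fixes $\rho X$.
\end{proposition}

\begin{proof}
If $e$ fixes $\rho X$ then $e_\#$ fixes the cycles in
Proposition~\ref{prop:generators}, so $e_*$ is the identity.

Conversely, suppose that $e_*$ is the identity, and let $x$ be adjacent to $x'$.
The alternating chain $\bm{a}=(x,x',x,\ldots)$ of degree $n$ is a cycle, as none
of its entries is between its neighbours. Its coefficient in every boundary is
zero, because an entry deleted by $\partial$ to produce $\bm{a}$ would be
strictly between $x$ and $x'$. Now $e_\#(\bm{a})-\bm{a}$ is a boundary, so
$\bm{a}$ has coefficient $1$ in $e_\#(\bm{a})$. Since $e_\#(\bm{a})$ is either
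$0$ or $(e(x),e(x'),\ldots)$, it follows that $e(x)=x$.
\end{proof}

\section{The main theorem}
\label{sec:main}

\begin{theorem}[Do\~na Mateo and Leinster]
\label{thm:main}
For nonempty closed sets $X\sub\R^N$ and $Y\sub\R^M$, the conditions below are
equivalent. In the first four, $f$ denotes a map $X\to Y$ and $g$ a map
$Y\to X$.
\begin{enumerate}
\item\label{m:all}
Some pair $f,g$ induces mutually inverse homomorphisms
$H_n(X)\rightleftarrows H_n(Y)$ for every $n\geq1$; that is, $X$ and $Y$ are
\demph{magnitude homology equivalent}.
\item\label{m:some}
Some pair $f,g$ induces mutually inverse homomorphisms
$H_n(X)\rightleftarrows H_n(Y)$ for at least one $n\geq1$.
\item\label{m:ib}
Some pair $f,g$ restricts to mutually inverse isometries
$\rho X\rightleftarrows\rho Y$.
\item\label{m:core}
Some pair $f,g$ restricts to mutually inverse isometries
$\core(X)\rightleftarrows\core(Y)$.
\item\label{m:iso}
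There is a bijective isometry $\core(X)\to\core(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications \eqref{m:all}$\implies$\eqref{m:some} and
\eqref{m:core}$\implies$\eqref{m:iso} are immediate. For the others, note that
mutually inverse short maps are automatically isometries.

\eqref{m:some}$\implies$\eqref{m:ib}. By Proposition~\ref{prop:identity}, $gf$
fixes $\rho X$ and $fg$ fixes $\rho Y$. By Lemma~\ref{lem:transfer},
$f(\rho X)\sub\rho Y$ and $g(\rho Y)\sub\rho X$.

\eqref{m:ib}$\implies$\eqref{m:core}. If the inner boundaries are empty then so
are the cores, and there is nothing to prove. Otherwise, we have the map $\pi_Y$
of Proposition~\ref{prop:retract}. The three maps $gf$, $g\pi_Yf$ and $fg$ fix
the inner boundaries of their domains, and hence the cores, by
Lemma~\ref{lem:fix}. So for $x\in\core(X)$,
\[
f(x)=f\bigl(g\pi_Yf(x)\bigr)=fg\bigl(\pi_Yf(x)\bigr)=\pi_Yf(x)\in\core(Y).
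\]
By symmetry, $g$ sends $\core(Y)$ into $\core(X)$. The two restrictions are
mutually inverse because $gf$ and $fg$ fix the cores.

\eqref{m:iso}$\implies$\eqref{m:all}. If the cores are empty, let $f$ and $g$ be
constant maps. Otherwise, take a bijective isometry
$\varphi\colon\core(X)\to\core(Y)$ and put $f=\varphi\pi_X$ and
$g=\varphi^{-1}\pi_Y$, so that $gf=\pi_X$ and $fg=\pi_Y$. In either case, $gf$
fixes $\rho X$ and $fg$ fixes $\rho Y$. Proposition~\ref{prop:identity} now
shows that $g_*f_*$ and $f_*g_*$ are identities in every degree $n\geq1$.
\end{proof}

\begin{remark}
In~\cite{DL}, the theorem is phrased for metric spaces that are isometric to
closed subsets of Euclidean space. That version follows on choosing embeddings,
and the choice does not affect the core. Indeed, the proof of
\eqref{m:ib}$\implies$\eqref{m:core} leaves $f$ and $g$ unchanged. Applied to a
bijective isometry $X\to Y$ and its inverse, it shows that the isometry carries
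$\core(X)$ onto $\core(Y)$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also holds for nonempty closed subsets of arbitrary real
Hilbert spaces. Projection onto a nonempty closed convex set still exists and is
short, so the only step needing further justification is the choice of $z$ in
Proposition~\ref{prop:retract}.

In the notation of that proof, let $B$ be the closed ball with centre $w$ and
radius $|w-x'|$. The estimate~\eqref{eq:closer} holds for every point of $B$ in
place of $z$, so $B$ is disjoint from $K$, and hence from $\rho X$. It follows
that $X\cap B$ is convex: if a segment joining two of its points left $X$, the
ends of a maximal open subsegment outside $X$ would be adjacent points of $X$
lying in $B$. The set $X\cap B$ is also closed and contains $x'$, so it has a
point $z$ nearest to $w$. This $z$ is then nearest to $w$ among all points of
$X$, as required.
\end{remark}

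\end{document}
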